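\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assume}[thm]{Assumptions}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dist}[1]{\langle#1\rangle}
\newcommand{\La}{\varLambda}
\newcommand{\ljk}{\lambda_{jk}}
\newcommand{\trans}{^{\mathsf T}}
\newcommand{\dvec}{\boldsymbol d}
\newcommand{\deltavec}{\boldsymbol\delta}
\newcommand{\betavec}{\boldsymbol\beta}
\newcommand{\thetavec}{\boldsymbol\theta}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\z}{\boldsymbol z}
\newcommand{\X}{\boldsymbol X}
\newcommand{\Y}{\boldsymbol Y}
\newcommand{\One}{\boldsymbol 1}
\newcommand{\Reals}{\mathbb R}
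\newcommand{\Complexes}{\mathbb C}
\newcommand{\Torus}{\mathbb T}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diver}{div}

\title{Asymptotic enumeration of graph factors\\ by deformation of the contour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a dense expanding graph that is far from bipartite.
Isaev and McKay expressed the number of subgraphs of $G$ with prescribed
degrees, to relative error $O(n^{-p})$ for any $p$, in terms of finitely many
Gaussian cumulants. The degrees may be as small as any positive power of~$n$.
We give a short self-contained proof of their theorem. The main obstacle
is the oscillation of a Fourier integral, and we remove it by moving the
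contour. On the new contour the integrand is almost exactly a constant
multiple of a Gaussian density near its two peaks, and the rest of the
integral can be bounded in absolute value. No tail bound for cumulant series
is required, and one hypothesis of the theorem turns out to be unnecessary.
\end{abstract}

\section{Introduction}

Consider a simple graph $G$ on $[n]=\{1,\ldots,n\}$ with degrees
$g_1,\ldots,g_n$. Its spanning subgraphs with degree sequence
$\dvec=(d_1,\ldots,d_n)$ are called \textit{$\dvec$-factors}, and we write
$N(G,\dvec)$ for their number.

Most of the literature concerns $G=K_n$. Bounded degrees were treated by
Bender and Canfield~\cite{BC}, among others. McKay and Wormald covered a wide
sparse range by switchings~\cite{MWsparse} and dense near-regular sequences by
Fourier inversion~\cite{MWdense}, and Liebenau and Wormald~\cite{LW} dealt with
the densities in between. Barvinok and Hartigan~\cite{BH} admitted dense
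sequences that are far from regular. Dense factors of nearly complete graphs
were counted in~\cite{McKay,IMmart}.

Isaev and McKay~\cite{IM} went well beyond these results in both the choice of
$G$ and the precision. Their proof, which is the only one we know, has four
substantial ingredients. The Fourier integral is evaluated near its peaks by
Isaev's tail bound for complex cumulant series~\cite{Isaev}, which
extends~\cite{IMZ}. Cumulants are bounded and compared by counting pairings.
The distant part of the domain is handled by packing short walks in~$G$.
Finally there is an intermediate region where absolute values are too large.
It is tiled by parallelepipeds, and the tail bound is applied again on each tile.

Our proof uses none of these ingredients. A single polynomial change of
variable, with complex coefficients, evaluates the integral near the peaks,
bounds the cumulants and makes absolute values adequate everywhere else.
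The packings of walks are replaced by a few lines of inequalities. Only
standard calculus, linear algebra and the definition of cumulants are assumed.

Changes of variable that trivialise an integrand order by order are not new.
L\"uscher~\cite{Luscher} constructed them in lattice gauge theory, and
Bekerman, Figalli and Guionnet~\cite{BFG} used approximate transport maps for
random matrices. Lawrence and Yamauchi~\cite{LY} proposed complex maps,
computed perturbatively, as contours for the numerical sign problem.
The closest rigorous work is that of Katsevich and Katsevich~\cite{KK}, who
obtain the cumulant expansion of a real Laplace integral in high dimension by
polynomial changes of variable. Their theorem does not apply here, because our
exponent is complex and our large parameter is smaller than the dimension.
What we add is control of the map in a norm suited to sums over edges, and the
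estimates on the resulting contour around the whole torus. The integral
representation, and the roles of the two spectral and isoperimetric conditions
on~$G$, are taken from~\cite{IM}.

\subsection{Statement of the main result}

We keep the notation of~\cite{IM}. In particular, $jk\in G$ means that
$\{j,k\}$ is an edge, and $\abs A$ is the determinant of a matrix $A$.
Given $\betavec\in\Reals^n$, put
\[
 \ljk:=\frac{e^{\beta_j+\beta_k}}{1+e^{\beta_j+\beta_k}},\qquad
 \delta_j:=\sum_{k:jk\in G}\ljk-d_j,\qquad
 \lambda:=\frac{\sum_j d_j}{\sum_j g_j},\qquad \La:=\lambda(1-\lambda).
\]
Let $\partial_GU$ be the set of edges between $U$ and $[n]\setminus U$.
The Cheeger constant and the algebraic bipartiteness of $G$ are
\[
 h(G):=\min_{1\leq\abs U\leq n/2}\frac{\abs{\partial_GU}}{\abs U},\qquad
 q(G):=\min_{\norm{\y}_2=1}\,\sum_{jk\in G}(y_j+y_k)^2 .
\]

\begin{assume}\label{main-assume}
The $d_j$ are positive integers with even sum, $\betavec\in\Reals^n$, and for
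some positive constants $\sigma,B,C,C',\tau_Q$ we have
\begin{itemize}[noitemsep,topsep=2pt]
\item[(a)] $d_j\leq g_j$ for all $j$;
\item[(b)] $\abs{\beta_j-\beta_k}\leq C$ for all $j,k$;
\item[(c)] $\La\geq Bn^{\sigma-1}$;
\item[(d)] $h(G)\geq\La^{-1}\log^2n$ and $q(G)\geq\tau_Qn$;
\item[(e)] $\norm{\deltavec}_\infty\leq C'\La^{1/2}n^{1/2-\sigma/2}$.
\end{itemize}
\end{assume}

Testing $q(G)$ on coordinate vectors shows that every $g_j\geq\tau_Qn$.
Fix $p>0$. Throughout, $n$ is sufficiently large, and both this threshold and
all implicit constants depend only on $p$ and the constants above.

Define $c_\ell(\mu)$ by $\log(1+\mu(e^{iz}-1))=\sum_{\ell\geq1}c_\ell(\mu)z^\ell$,
so that $c_1(\mu)=i\mu$ and $c_2(\mu)=-\frac12\mu(1-\mu)$. Let
\begin{align*}
 M(G,\dvec)&:=e^{-\sum_jd_j\beta_j}\prod_{jk\in G}(1+e^{\beta_j+\beta_k}),\\
 R_m(\thetavec)&:=i\sum_{j=1}^n\delta_j\theta_j
   +\sum_{\ell=3}^m\sum_{jk\in G}c_\ell(\ljk)(\theta_j+\theta_k)^\ell,
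\end{align*}
and let $A$ be the real symmetric matrix with
\begin{equation}\label{Adef}
 \thetavec\trans A\thetavec
 =\frac1{\La n}\sum_{jk\in G}\ljk(1-\ljk)(\theta_j+\theta_k)^2 .
\end{equation}

\begin{thm}[Isaev and McKay~\cite{IM}]\label{mainthm}
Suppose that Assumptions~\ref{main-assume} hold. Put
$\ell_0:=2\lceil(1+p)/\sigma\rceil$ and $r_0:=\ell_0-2$, and let $\Y$ be a
centred Gaussian vector with covariance matrix $(\La nA)^{-1}$. Then, with
$\kappa_r$ denoting the $r$-th cumulant,
\[
 N(G,\dvec)=\frac{2\,M(G,\dvec)}{(2\pi\La n)^{n/2}\abs A^{1/2}}
 \exp\biggl(\,\sum_{r=1}^{r_0}\frac1{r!}\kappa_r(R_{\ell_0}(\Y))+O(n^{-p})\biggr).
\]
\end{thm}

The statement in~\cite{IM} also assumes $\norm{\deltavec}_1=O(n^{1+\varepsilon})$
for a small $\varepsilon>0$. We will not need that condition.

\subsection{Outline of the method}

The following parameters are fixed for the rest of the paper:
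\[
 t:=(\La n)^{-1/2},\quad \omega:=\pi/t,\quad \eta:=n^{-\sigma/2},\quad
 L:=\log n,\quad K:=\lceil(1+p)/\sigma\rceil .
\]
They satisfy
\begin{equation}\label{params}
 t=O(\eta),\qquad t\norm{\deltavec}_\infty=O(\eta),\qquad
 n\eta^{2K}\leq n^{-p},\qquad 2\omega\leq\pi n^{1/2}.
\end{equation}
We abbreviate $O(aL^{O(1)})$ to $\Ot(a)$; thus $\Ot(\eta)=o(1)$.
Let $\dist x$ be the distance from $x\in\Reals$ to $2\omega\mathbb Z$, and
identify the torus $\Torus:=(\Reals/2\omega\mathbb Z)^n$ with $(-\omega,\omega]^n$.

The number $N(G,\dvec)$ is the coefficient of $\prod_jw_j^{d_j}$ in
$\prod_{jk\in G}(1+w_jw_k)$. Extracting it on the circles
$w_j=e^{\beta_j+itx_j}$ gives
\begin{gather}
 N(G,\dvec)=\frac{M(G,\dvec)}{(2\omega)^n}\int_\Torus F(\x)\,d\x,\label{cauchy}\\
 F(\x):=e^{-it\sum_jd_jx_j}\prod_{jk\in G}\bigl(1+\ljk(e^{it(x_j+x_k)}-1)\bigr).\notag
\end{gather}
The function $F$ is entire and has period $2\omega$ in each coordinate. Since
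$\sum_jd_j$ is even, it is also unchanged by adding $\omega\One=(\omega,\ldots,\omega)$.

Near the origin, $F$ is a Gaussian function multiplied by the exponential of a
complex polynomial. In Section~\ref{s:cum} we find a small displacement
$\x\mapsto\x+V(\x)$ which, with its Jacobian, turns that polynomial into a
constant up to a negligible error. The constant is the cumulant sum. In
Section~\ref{s:cube} we make $V$ periodic, move the contour, and integrate over
a cube around the origin. In Section~\ref{s:proof} we show that everything
outside this cube and its translate by $\omega\One$ is negligible in absolute
value. Two elementary facts about $A$ and $G$ are proved in the appendix.

\section{Cumulants and local polynomials}\label{s:cum}

The cumulants of a complex random variable $Z$ with finite moments are defined
by the formal identity $\log\E e^{sZ}=\sum_{r\geq1}\kappa_r(Z)s^r/r!$. We have
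$\kappa_r(Z)=\kappa(Z,\ldots,Z)$, where the mixed cumulant
$\kappa(Z_1,\ldots,Z_r)$ is symmetric and multilinear and depends only on the
joint distribution; see~\cite{Speed}.

For a complex array $T=(T_{j_1\cdots j_\nu})$ with $\nu\geq1$ indices in $[n]$, define
\[
 \norm T:=\max_{a\in[\nu]}\,\max_{j\in[n]}\sum_{j_1,\ldots,j_\nu\,:\,j_a=j}\abs{T_{j_1\cdots j_\nu}} .
\]
For a scalar $T$, put $\norm T:=\abs T/n$. The norm of a vector is thus its
largest absolute entry, and that of a matrix is its largest absolute row or
column sum. An array of polynomials in $\x$, with a bounded number (possibly
zero) of indices $J$, is \textit{local} if it can be written as
\[
 P_J(\x)=\sum_{m=0}^{m_0}\,\sum_{k_1,\ldots,k_m}T^{(m)}_{Jk_1\cdots k_m}x_{k_1}\cdots x_{k_m}
 \qquad\text{with $m_0=O(1)$ and $\norm{T^{(m)}}=O(1)$.}
\]
A \textit{contraction} of two arrays is an array of the form
$\sum_kT_{\cdots k\cdots}T'_{\cdots k\cdots}$, in which exactly one index is shared. A
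\textit{trace} of $T$ has the form $\sum_kT_{\cdots k\cdots k\cdots}$. The
\textit{derivative} $DP=(\partial_kP_J)$ has one more index than~$P$.

\begin{lemma}\label{l:local}\leavevmode
\begin{itemize}[noitemsep,topsep=2pt]
\item[(a)] Locality is preserved by any bounded number of sums, multiplications
by numbers of size $O(1)$, contractions, traces and derivatives.
\item[(b)] If $P$ is local and $\norm\x_\infty=O(L)$, then $\norm{P(\x)}=\Ot(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
A contraction of $T$ and $T'$ has norm at most $\norm T\norm{T'}$. To see this,
fix one surviving index, say an index of $T$. For each $k$, the sum of absolute
values over the surviving indices of $T'$ is at most $\norm{T'}$, and the
remaining sum is at most $\norm T$. If no index survives, use
$\abs{\sum_kT_kT'_k}\leq n\norm T\norm{T'}$. A trace has norm at most $\norm T$,
since it involves only some of the entries. Applying these bounds to the
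coefficient arrays deals with contractions and traces. The coefficient arrays of
$DP$ are bounded sums of those of $P$ with the indices permuted. This proves~(a).
For (b), contract $T^{(m)}$ with $\x$ a total of $m$ times.
\end{proof}

By Lemma~\ref{l:matrix}, $A$ is positive definite and
$\norm A,\norm{A^{-1}}=O(1)$, so both matrices are local. Let $\X:=\Y/t$, which
has density proportional to $e^{-\frac12\x\trans A\x}$. The next lemma solves
Stein's equation for this density.

\begin{lemma}\label{l:stein}
For every local scalar polynomial $P$ there is a local vector field $V$ such
that $P+\diver V-\x\trans AV$ is a constant, and this constant is $O(n)$.
\end{lemma}
\begin{proof}
We use induction on the degree $m$ of $P$. If $m=0$, take $V=0$. Otherwise let
$P^*$ be the homogeneous part of degree $m$ and put $V^*:=m^{-1}A^{-1}\nabla P^*$.
This field is local, and $\x\trans AV^*=P^*$ by Euler's identity. Hence
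$P+\diver V^*-\x\trans AV^*$ is local and has degree less than $m$. Apply the
induction hypothesis to it, and add $V^*$ to the resulting field.
\end{proof}

\subsection{Removing a local polynomial from the exponent}

We need the infinitesimal form of Cauchy's theorem in $n$ variables.

\begin{lemma}\label{l:div}
Let $\Phi:\Complexes^n\to\Complexes$ be entire and let
$V:\Reals^n\to\Complexes^n$ be smooth. Then
\begin{equation}\label{div}
 \frac{\partial}{\partial u}\bigl[\Phi(\x+uV)\det(I+uDV)\bigr]
 =\diver\bigl[\Phi(\x+uV)\adj(I+uDV)\,V\bigr],
\end{equation}
where $u$ is real, $\adj$ is the adjugate, and the divergence is taken in $\x$.
\end{lemma}
\begin{proof}
Put $Z:=I+uDV$. We first recall Piola's identity $\sum_k\partial_k(\adj Z)_{kj}=0$.
The entry $(\adj Z)_{kj}$ is the determinant of $Z$ with row $j$ replaced by the
$k$-th unit vector. Differentiating the other rows produces terms
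$\partial_k\partial_lV_m$ with coefficients antisymmetric in $k$ and $l$, and these
cancel. Using this and $Z\adj Z=(\det Z)I$, the right side of~\eqref{div} equals
\[
 (\det Z)\,V\trans(\nabla\Phi)(\x+uV)+\Phi(\x+uV)\tr\bigl((\adj Z)DV\bigr).
\]
So does the left side, by Jacobi's formula for the derivative of a determinant.
\end{proof}

\begin{thm}\label{t:map}
Let $P$ be a local scalar polynomial and let $r_1=O(1)$ be a positive integer.
Then $\kappa_r(P(\X))=O(n)$ for $r\leq r_1$. Moreover, there is a vector field
$V$, with $V/\eta$ local, such that for $\norm\x_\infty\leq L$ and $\z:=\x+V(\x)$,
\[
 e^{-\frac12\z\trans A\z+\eta P(\z)}\det(I+DV(\x))
 =\exp\biggl(-\tfrac12\x\trans A\x+\sum_{r=1}^{r_1}\frac{\kappa_r(\eta P(\X))}{r!}
   +\Ot(n\eta^{r_1+1})\biggr).
\]
\end{thm}
\begin{proof}
Introduce a variable $s$ and write $V=\sum_{r=1}^{r_1}s^rV_r$, where the $V_r$ are
to be chosen. Consider
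\[
 \Xi(s,\x):=-\x\trans AV-\tfrac12V\trans AV+sP(\x+V)
  +\sum_{m=1}^{r_1}\frac{(-1)^{m-1}}m\tr\bigl((DV)^m\bigr).
\]
This is a polynomial in $s$ that vanishes at $s=0$. Taylor's formula writes
$P(\x+V)$ as a finite combination of contractions of $D^mP(\x)$ with $m$ copies of
$V$. For $r\leq r_1$, the coefficient of $s^r$ in $\Xi$ is therefore
\[
 P_r+\diver V_r-\x\trans AV_r,
\]
where $P_r$ is obtained from $A,P,V_1,\ldots,V_{r-1}$ by the operations of
Lemma~\ref{l:local}(a). By Lemma~\ref{l:stein} we can choose local fields
$V_1,\ldots,V_{r_1}$ in turn so that this coefficient is a constant $a_r=O(n)$.
The finitely many higher coefficients are then local too.

Next we identify $a_r$. Apply~\eqref{div} with
$\Phi(\z)=e^{-\frac12\z\trans A\z+sP(\z)}$, and expand in powers of~$s$. Because
$V$ vanishes at $s=0$, every Taylor coefficient of either bracket is
$e^{-\frac12\x\trans A\x}$ times a polynomial in $u$ and $\x$. So we may integrate
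each coefficient over $u\in[0,1]$ and $\x\in\Reals^n$, and the divergence
contributes nothing. Hence $\Phi(\x)$ and $\Phi(\x+V)\det(I+DV)$ have the same
integral as formal power series in~$s$. Modulo $s^{r_1+1}$, the second of these
functions is $e^{-\frac12\x\trans A\x+\Xi(s,\x)}$. It follows that
\[
 \E e^{sP(\X)}\equiv\exp\biggl(\,\sum_{r=1}^{r_1}a_rs^r\biggr)\pmod{s^{r_1+1}},
\]
which says that $\kappa_r(P(\X))=r!\,a_r=O(n)$.

Finally take $s=\eta$ and $\norm\x_\infty\leq L$. By Lemma~\ref{l:local}(b),
$\Xi(\eta,\x)=\sum_{r\leq r_1}a_r\eta^r+\Ot(n\eta^{r_1+1})$ and $\norm{DV}=\Ot(\eta)$.
The series $\sum_m(-1)^{m-1}\tr((DV)^m)/m$ for $\log\det(I+DV)$ thus converges,
and its terms with $m>r_1$ total at most $n\sum_{m>r_1}\norm{DV}^m=\Ot(n\eta^{r_1+1})$.
\end{proof}

\begin{cor}\label{c:mixed}
If $r=O(1)$ and $P_1,\ldots,P_r$ are local scalar polynomials, then
$\kappa(P_1(\X),\ldots,P_r(\X))=O(n)$.
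\end{cor}
\begin{proof}
Apply the theorem to each term in the polarisation formula
$r!\,\kappa(Z_1,\ldots,Z_r)=\sum_{J\subseteq[r]}(-1)^{r-\abs J}\kappa_r(\sum_{j\in J}Z_j)$.
\end{proof}

\section{Integrating on the deformed contour}\label{s:cube}

By the definition of $\deltavec$, we can write
\begin{equation}\label{Fprod}
 F(\z)=e^{it\deltavec\trans\z}\prod_{jk\in G}\psi_{jk}(z_j+z_k),\qquad
 \psi_{jk}(z):=e^{-it\ljk z}\bigl(1+\ljk(e^{itz}-1)\bigr).
\end{equation}

\begin{lemma}\label{l:edge}
There is a constant $b>0$ such that the following hold for $jk\in G$.
\begin{itemize}[noitemsep,topsep=2pt]
\item[(a)] For $\abs z\leq4L$ we have $\log\psi_{jk}(z)=\sum_{\ell\geq2}c_\ell(\ljk)t^\ell z^\ell$,
where $c_\ell(\ljk)t^\ell=O(t^{\ell-2}/n)$ uniformly in $\ell$. In particular,
$\log\psi_{jk}(z)=O(\abs z^2/n)$ and its derivative is $O(L/n)$.
\item[(b)] For real $x$ and complex $w$ with $\abs w\leq1$, we have
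$\abs{\psi_{jk}(x+w)}\leq\exp\bigl(O(1/n)-b\dist x^2/n\bigr)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\mu:=\ljk$ and $v:=\mu(1-\mu)$, so that $vt^2=\Theta(1/n)$ by
Lemma~\ref{l:matrix}. We have $\psi_{jk}(z)=\varphi(tz)$, where
$\varphi(\zeta):=(1-\mu)e^{-i\mu\zeta}+\mu e^{i(1-\mu)\zeta}$. For $\abs\zeta\leq1$,
the inequality $\abs{e^\zeta-1-\zeta}\leq\abs\zeta^2$ gives
$\abs{\varphi(\zeta)-1}\leq v\abs\zeta^2\leq\frac14$. So $\log\varphi$ is analytic and
bounded by $2v$ on the unit disc. Cauchy's estimate gives
$\abs{c_\ell(\mu)}\leq2v$ for $\ell\geq2$, and (a) follows since $tL=o(1)$.

For (b), write $x+w=y+iy'$ with $y,y'$ real. Direct expansion shows that
\[
 \abs{\psi_{jk}(y+iy')}^2=\varphi(ity')^2-2ve^{(2\mu-1)ty'}(1-\cos ty)
 \leq1+O(1/n)-\Omega(\dist y^2/n).
\]
Now use $\dist y^2\geq\frac12\dist x^2-1$ and $1+a\leq e^a$.
\end{proof}

We group the terms of $R_{2K+2}$ by their size, writing
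\begin{equation}\label{Hdef}
 R_{2K+2}(t\x)=\sum_{m=1}^{2K}\eta^mH_m(\x).
\end{equation}
Here $\eta^mH_m$ consists of the terms of degree $m+2$, together with the linear
term when $m=1$. By Lemma~\ref{l:edge}(a) and~\eqref{params}, the coefficient of
$(x_j+x_k)^{m+2}$ in $H_m$ is $O(1/n)$, and the linear coefficients of $H_1$ are
$O(1)$. Each vertex lies in fewer than $n$ edges, so every $H_m$ is local.

Let $V$ be given by Theorem~\ref{t:map} for $P=\sum_m\eta^{m-1}H_m$ and $r_1=2K$, and put
\[
 \varGamma:=\sum_{r=1}^{2K}\frac1{r!}\kappa_r(R_{2K+2}(\Y))=O(n\eta),\qquad
 J_0:=(2\pi)^{n/2}\abs A^{-1/2}e^{\varGamma}.
\]
The number $\varGamma$ is real, because changing the sign of $\Y$ conjugates
$R_{2K+2}(\Y)$. The eigenvalues of $A$ are $\Theta(1)$, so $\log J_0=O(n)$.

To make $V$ periodic, choose a smooth function $\chi:\Reals\to[-2L,2L]$ of period
$\omega$ with $\abs{\chi'}\leq1$ and $\chi(x)=x$ for $\abs x\leq L$. This is possible
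since $L=o(\omega)$. Applying $\chi$ to vectors coordinatewise, define
\[
 W(\x):=V(\chi(\x)),\qquad \varPsi(\x):=F(\x+W(\x))\det(I+DW(\x)).
\]
Lemma~\ref{l:local}(b) shows that
\begin{equation}\label{small}
 \norm V,\norm{DV},\norm{D^2V}=\Ot(\eta)\text{ on }[-2L,2L]^n,\qquad
 \norm W,\norm{DW}=\Ot(\eta)\text{ on }\Reals^n.
\end{equation}
Apply~\eqref{div} to $F$ and $W$. The vector field on the right is periodic, so its
divergence has integral zero over $\Torus$. Integrating over $u\in[0,1]$ as well, we get
\begin{equation}\label{move}
 \int_\Torus F(\x)\,d\x=\int_\Torus\varPsi(\x)\,d\x .
\end{equation}
Since $\chi$ has period $\omega$, we also have $\varPsi(\x+\omega\One)=\varPsi(\x)$.

\begin{lemma}\label{l:inside}
On the cube $\calC:=[-L,L]^n$ we have
$\varPsi(\x)=\exp\bigl(\varGamma-\frac12\x\trans A\x+O(n^{-p})\bigr)$. Consequently,
$\int_\calC\varPsi(\x)\,d\x=(1+O(n^{-p}))J_0$.
\end{lemma}
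\begin{proof}
On $\calC$ we have $W=V$ and $DW=DV$, and $\z:=\x+V(\x)$ satisfies
$\norm\z_\infty\leq2L$. By~\eqref{Adef}, \eqref{Fprod} and Lemma~\ref{l:edge}(a),
\[
 F(\z)=\exp\bigl(-\tfrac12\z\trans A\z+R_{2K+2}(t\z)+\Ot(n\eta^{2K+1})\bigr).
\]
Here $R_{2K+2}(t\z)=\eta P(\z)$, and $\Ot(n\eta^{2K+1})=O(n^{-p})$. So
Theorem~\ref{t:map} gives the first claim. The coordinates of $\X$ have bounded
variance, whence $\Pr(\X\notin\calC)\leq2ne^{-\Omega(L^2)}$. This gives the second.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{s:proof}

It remains to bound $\abs\varPsi$ outside $\calC$ and $\calC+\omega\One$. We first
discard the points that are far from both peaks in the Euclidean sense, and then
the points with some coordinate larger than $L$.

\subsection{The integral far from the peaks}

\begin{lemma}\label{l:far}
There is a constant $b'$ such that
$\calB:=\{\x\in\Torus:\sum_j\dist{x_j}^2\leq b'nL\}$ satisfies
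\[
 \int_{\Torus\setminus(\calB\cup(\calB+\omega\One))}\abs{\varPsi(\x)}\,d\x=e^{-\Omega(nL)}J_0 .
\]
\end{lemma}
\begin{proof}
Put $\calE(\x):=n^{-1}\sum_{jk\in G}\dist{x_j+x_k}^2$. By~\eqref{params}
and~\eqref{small}, both $\abs{\det(I+DW)}$ and $\abs{e^{it\deltavec\trans(\x+W)}}$ are
at most $2^n$. So~\eqref{Fprod} and Lemma~\ref{l:edge}(b) give
$\abs{\varPsi(\x)}\leq e^{O(n)-b\calE(\x)}$. The volume of $\Torus$ is at most
$\pi^nn^{n/2}$. The points with $\calE(\x)>nL/b$ therefore contribute at most
$e^{O(n)}n^{-n/2}=e^{-\Omega(nL)}J_0$. By Lemma~\ref{l:graph}, all other points lie in
$\calB\cup(\calB+\omega\One)$ if $b'$ is large enough.
\end{proof}

\subsection{The integral where some coordinates are large}

The next lemma is an estimate of Peierls type: resetting the large coordinates to
zero increases $\abs\varPsi$ by a large factor for each of them.

\begin{lemma}\label{l:reset}
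Let $\x\in\calB\setminus\calC$, let $S:=\{j:\abs{x_j}>L\}$, and obtain $\x^0\in\calC$ from
$\x$ by replacing the coordinates in $S$ with zero. Then
$\abs{\varPsi(\x)}\leq e^{-\Omega(L^2\abs S)}\abs{\varPsi(\x^0)}$.
\end{lemma}
\begin{proof}
The points $\chi(\x)$ and $\x^0=\chi(\x^0)$ lie in $[-2L,2L]^n$ and are at
$\ell_1$-distance at most $2L\abs S$. The matrix $DW(\x)$ differs from $DV(\chi(\x))$
only in the columns indexed by~$S$, and $DW(\x^0)=DV(\x^0)$. Integrating $DV$ and
$D^2V$ along the segment between the two points, we find from~\eqref{small} that
\begin{equation}\label{lip}
 \norm{W(\x)-W(\x^0)}_1+\sum_{j,k}\bigl|\partial_kW_j(\x)-\partial_kW_j(\x^0)\bigr|
 =\Ot(\eta)\abs S .
\end{equation}
We now compare the factors of $\varPsi$ at $\x$ and $\x^0$, using~\eqref{Fprod}.

\smallskip\noindent\textit{The determinant and the linear factor.}
For matrices with $\norm Z\leq\frac12$, the partial derivatives of $\log\det(I+Z)$ are
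entries of $(I+Z)^{-1}$, so they have modulus at most~2. By~\eqref{lip}, the ratio of
the two determinants has modulus $e^{o(\abs S)}$. The linear factor has modulus
$\exp(-t\deltavec\trans\operatorname{Im}W)$, which also changes by a factor $e^{o(\abs S)}$.

\smallskip\noindent\textit{Edges that avoid $S$.}
The two arguments of $\psi_{jk}$ have modulus at most $4L$ and differ only through
$W$. By Lemma~\ref{l:edge}(a) and~\eqref{lip}, the sum of $\log\psi_{jk}$ over these
edges changes by $O(L/n)\cdot n\norm{W(\x)-W(\x^0)}_1=o(\abs S)$.

\smallskip\noindent\textit{Edges that meet $S$, at $\x^0$.}
For $j\in S$, Lemma~\ref{l:edge}(a) gives $\log\psi_{jk}=O((x_k^2+1)/n)$. Since
$\norm\x_2^2\leq b'nL$, the sum over $k$ is $O(L)$. So the product over these edges has
modulus at least $e^{-O(L\abs S)}$.

\smallskip\noindent\textit{Edges that meet $S$, at $\x$.}
At most $4b'n/L=o(n)$ coordinates of $\x$ exceed $L/2$ in absolute value. Each
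$j\in S$ therefore has $\Omega(n)$ neighbours $k$ with $\abs{x_k}\leq L/2$, and for
these $\dist{x_j+x_k}\geq L/2$. This gives $\Omega(n\abs S)$ distinct edges, out of at
most $n\abs S$ that meet $S$. By Lemma~\ref{l:edge}(b), the product over all edges
meeting $S$ has modulus at most $e^{O(\abs S)-\Omega(L^2\abs S)}$.

\smallskip
The last estimate dominates the others, and the lemma follows.
\end{proof}

\begin{cor}\label{c:near}
$\displaystyle\int_{\calB\setminus\calC}\abs{\varPsi(\x)}\,d\x=e^{-\Omega(L^2)}J_0$.
\end{cor}
\begin{proof}
Fix $S$, of size $m\geq1$, and let $A'$ be $A$ with the rows and columns in $S$ deleted.
The eigenvalues of $A'$ interlace those of $A$, which are $\Theta(1)$, so
$\abs A\leq O(1)^m\abs{A'}$. By Lemma~\ref{l:inside}, the integral of
$\abs{\varPsi(\x^0)}$ over the coordinates outside $S$ is at most
\[
 2e^\varGamma(2\pi)^{(n-m)/2}\abs{A'}^{-1/2}=O(1)^mJ_0 .
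\]
The coordinates in $S$ range over a set of volume at most $n^m$, and there are at most
$n^m$ choices of $S$. Lemma~\ref{l:reset} now bounds the integral by
$J_0\sum_{m\geq1}\bigl(O(n^2)e^{-\Omega(L^2)}\bigr)^m$, as required.
\end{proof}

\subsection{Completing the proof}

The cubes $\calC$ and $\calC+\omega\One$ are disjoint in $\Torus$. The rest of $\Torus$ is
covered by $\calB\setminus\calC$, its translate by $\omega\One$, and the region in
Lemma~\ref{l:far}. By~\eqref{move}, the symmetry of $\varPsi$, Lemmas~\ref{l:inside}
and~\ref{l:far} and Corollary~\ref{c:near}, we have $\int_\Torus F=(2+O(n^{-p}))J_0$.
Since $2\omega=2\pi(\La n)^{1/2}$, equation~\eqref{cauchy} becomes
\[
 N(G,\dvec)=\frac{2\,M(G,\dvec)}{(2\pi\La n)^{n/2}\abs A^{1/2}}\,e^{\varGamma+O(n^{-p})}.
\]

We finish by dropping the surplus terms of $\varGamma$. By~\eqref{Hdef} and multilinearity,
\[
 \varGamma=\sum_{r=1}^{2K}\frac1{r!}\sum_{1\leq m_1,\ldots,m_r\leq2K}
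 \eta^{m_1+\cdots+m_r}\,\kappa\bigl(H_{m_1}(\X),\ldots,H_{m_r}(\X)\bigr).
\]
As $\ell_0=2K$ and $r_0=2K-2$, the sum in Theorem~\ref{mainthm} consists of the terms in
which $r$ and all the $m_j$ are at most $2K-2$. Each of the boundedly many other terms
has $m_1+\cdots+m_r\geq2K-1$. If this total is odd, the term vanishes, because
$H_m(-\x)=(-1)^mH_m(\x)$ and $\X$ is symmetric. If it is even, the term is
$O(n\eta^{2K})=O(n^{-p})$ by Corollary~\ref{c:mixed}. This proves
Theorem~\ref{mainthm}.\qed

\appendix
\section{The matrix and the graph}

Both lemmas below are under Assumptions~\ref{main-assume}, and neither uses any result
above. The first is also contained in~\cite{IM}, where the bound on $A^{-1}$ is quoted
from~\cite{IMmart}.

\begin{lemma}\label{l:matrix}
For $jk\in G$ we have $\ljk(1-\ljk)=\Theta(\La)$. The eigenvalues of $A$ are $\Theta(1)$,
and the absolute row sums of $A$ and $A^{-1}$ are $O(1)$.
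\end{lemma}
\begin{proof}
By (b), the numbers $\ljk$ are within a factor $e^{2C}$ of one another, and so are the
numbers $1-\ljk$. By (e), the average of $\ljk$ over the edges is
\[
 \lambda+\frac{\sum_j\delta_j}{\sum_jg_j}=\lambda+O(\La t\eta)=\lambda+o(\La).
\]
Hence $\ljk=\Theta(\lambda)$ and $1-\ljk=\Theta(1-\lambda)$.

It follows from~\eqref{Adef} that $A$ has diagonal entries $\Theta(1)$ and off-diagonal
entries $O(1/n)$. This bounds its row sums and its largest eigenvalue. The least
eigenvalue is $\Omega(q(G)/n)=\Omega(1)$. Now suppose $\norm{A\y}_\infty\leq1$. Then
$\norm\y_2=O(n^{1/2})$, so $\norm\y_1=O(n)$. The $j$-th row of $A$ gives
$A_{jj}\abs{y_j}\leq1+O(\norm\y_1/n)=O(1)$. Thus $\norm\y_\infty=O(1)$, which is the bound
on $A^{-1}$.
\end{proof}

\begin{lemma}\label{l:graph}
Suppose that $\x\in\Torus$ and $\sum_{jk\in G}\dist{x_j+x_k}^2=O(n^2L)$. Then
$\sum_j\dist{x_j}^2=O(nL)$ or $\sum_j\dist{x_j-\omega}^2=O(nL)$.
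\end{lemma}
\begin{proof}
Choose $U\subseteq[n]$ and $\y\in[-\omega/2,\omega/2]^n$ so that, modulo $2\omega$, we have
$x_j=\omega+y_j$ for $j\in U$ and $x_j=y_j$ otherwise. Subtracting $\omega\One$ from $\x$
preserves the hypothesis and complements $U$, so we may assume $\abs U\leq n/2$.

We have $\abs{\sin tx_j+\sin tx_k}\leq t\dist{x_j+x_k}$ and
$\abs{\sin tx_j}\geq\frac2\pi t\abs{y_j}$. Applying $q(G)\geq\tau_Qn$ to the vector
$(\sin tx_j)_j$ therefore gives $\norm\y_2^2=O(nL)$.

Every edge $jk\in\partial_GU$ satisfies $\omega\leq\dist{x_j+x_k}+\abs{y_j}+\abs{y_k}$.
Squaring and summing,
\[
 \omega^2\abs{\partial_GU}\leq3\sum_{jk\in G}\dist{x_j+x_k}^2+3n\norm\y_2^2=O(n^2L).
\]
Since $\omega^2=\pi^2\La n$ and $h(G)\geq L^2/\La$, this implies $\abs U=O(n/L)=o(n)$. The
minimum degree is at least $\tau_Qn$, so in fact $\abs{\partial_GU}\geq\frac12\tau_Qn\abs U$,
and the same display yields $\omega^2\abs U=O(nL)$. Finally,
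$\sum_j\dist{x_j}^2\leq\norm\y_2^2+\omega^2\abs U=O(nL)$.
\end{proof}

\end{document}
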